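# A short proof that an Artin group determines the girth of its defining graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori proved that the girth of a labelled graph $\Gamma$ is the least $n$ such that the Artin group $A_\Gamma$ contains the Artin group of a labelled $n$-cycle. We give a short proof. It uses three classical facts about Artin groups and basic CAT(0) geometry, and it ends with the angle sum of a polygon.

## 1. Introduction

A *labelled graph* $\Gamma$ is a finite simplicial graph, with vertex set $V$, in which each edge $\{s,t\}$ carries an integer $m_{st}\ge2$. Its Artin group is
$$A_\Gamma=\langle\, V \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for each edge }\{s,t\}\,\rangle .$$
The *girth* of $\Gamma$ is the length of a shortest cycle. Forests have girth $\infty=\min\varnothing$.

**Theorem** (Sartori [S, Theorem 6.1]). *For every labelled graph $\Gamma$, the girth of $\Gamma$ is the least $n\ge3$ such that the Artin group of some labelled $n$-cycle embeds in $A_\Gamma$. In particular, the girth is an isomorphism invariant of $A_\Gamma$.*

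### The known proof

The only earlier proof I know is the one in [S]. It turns an embedding into a cycle of fixed trees in the Deligne complex, and bounds the length of that cycle using disc diagrams and the combinatorial Gauss–Bonnet theorem. Producing the cycle relies on several substantial results.

- For girth at least 5, it uses Martin and Przytycki's acylindrical action on the coned-off Deligne complex and their classification of virtually $\mathbb Z^2$ subgroups [MP]. It also uses Osin's theory of acylindrical actions [O] and the structure of centralisers of standard generators.
- For girth 4, it uses Vaskou's classification of dihedral Artin subgroups [V].
- To exclude degenerate cycles, it uses embedding theorems of Kim–Koberda [KK], Crisp–Paris [CP] and Jankiewicz–Schreve [JS].

### What is new

We prove the full theorem without any of these results, without disc diagrams, and without any lemma of [S]. There are three simplifications.

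1. To exclude an $n$-cycle, we give the Deligne complex a metric that depends on $n$ and ignores the labels. The length bound then follows from the angle sum of a CAT(0) triangle.
2. A covering space argument shows that the centraliser of a hyperbolic element is abelian or embeds in a right-angled Artin group (Lemma 4). This replaces both subgroup classifications.
3. Degenerate cycles are excluded because finitely many non-trivial subgroups of $\mathbb Z$ intersect non-trivially.

The plan of building a polygon from fixed sets is Sartori's. For $n=3$ our metric is the cubical metric of Charney and Davis [CD], and other adjustments of the angles appear in [MP]. Studying a centraliser through its action on the axes is standard; compare [V]. Lemma 1 is well known; compare [C, Section 2]. We do not treat the further results of [S] on weighted girth and rigidity.

## 2. Background

For $S\subseteq V$, write $A_S=\langle S\rangle\le A_\Gamma$. The *height* $h\colon A_\Gamma\to\mathbb Z$ is the homomorphism sending each generator to $1$. The Artin group of a single edge is called *dihedral*. We use three classical facts.

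**(A)** (van der Lek [L].) $A_S$ is canonically the Artin group of the subgraph induced on $S$, and $A_S\cap A_T=A_{S\cap T}$.

**(B)** (A special case of Appel–Schupp [AS, Lemma 6].) In a dihedral Artin group $\langle a,b\rangle$ with label at least 3, we have $a^ib^ja^kb^l\ne1$ for all non-zero integers $i,j,k,l$.

**(C)** (Duchamp–Thibon [DT].) Right-angled Artin groups, those with all labels 2, are bi-orderable. Hence they have unique roots: $p^k=q^k$ with $k\ge1$ implies $p=q$.

We also use the following standard geometry [BH, Chapters II.1, II.2, II.5, II.6]. A simply connected Euclidean 2-complex with finitely many shapes of cells is a complete CAT(0) space if every cycle in every vertex link has length at least $2\pi$. In such a space:

- The angles of a geodesic triangle sum to at most $\pi$.
- A cellular isometry is either *elliptic*, meaning that it fixes a point, or *hyperbolic*, meaning that it translates a geodesic line, called an *axis* [Bri].
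- An isometry with a bounded orbit is elliptic, and fixed sets are convex.
- Two commuting elliptic isometries have a common fixed point: project a fixed point of one onto the fixed set of the other.
- Two distinct axes of a hyperbolic isometry bound a convex flat strip, which is a union of axes.

**Lemma 1.** *Let $D=\langle a,b\rangle$ be a dihedral Artin group with label $m\ge2$.*

1. *The element $(ab)^m=(ba)^m$ is central.*
2. *$D$ contains $\mathbb Z^2$, and it has an infinite cyclic subgroup that meets every $\mathbb Z^2$ subgroup non-trivially.*
3. *If $p\in D$ and $p^k\in\langle a\rangle$ for some $k\ge1$, then $p\in\langle a\rangle$.*

*Proof.* Put $v=ab$. If $m$ is odd, then $D=\langle u,v\mid u^2=v^m\rangle$, where $u=aba\cdots a$ has $m$ letters; put $c=v^m$. If $m$ is even, then $D=\langle a,v\mid av^{m/2}=v^{m/2}a\rangle$; put $c=v^{m/2}$. So $D$ is an amalgam or HNN extension of infinite cyclic groups. It is therefore torsion-free, of cohomological dimension at most 2.

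The element $c$ is central. Hence $(ab)^m$ is central and equals its conjugate $(ba)^m$. This proves (1).

The quotient $D/\langle c\rangle$ is a free product of cyclic groups, so its non-trivial elements have cyclic centralisers. Consequently every $\mathbb Z^2$ subgroup of $D$ meets $\langle c\rangle$ non-trivially. Moreover $\langle a\rangle\cap\langle c\rangle=1$: this is clear if $m=2$, and follows from (B) otherwise. Thus $\langle a,c\rangle\cong\mathbb Z^2$, which proves (2).

For (3), write $p^k=a^j$. If $j=0$ then $p=1$. Otherwise $a^j\notin\langle c\rangle$, so the centraliser of $a^j$ is cyclic modulo the central subgroup $\langle c\rangle$, and is therefore abelian. Hence $p$ commutes with $a$. Taking heights gives $j=kh(p)$, so $(pa^{-h(p)})^k=1$ and $p=a^{h(p)}$. ∎

## 3. A metric adapted to $n$

In Sections 3 and 4 we fix $n\ge3$ and a labelled graph $\Gamma$ of **girth greater than $n$**. Put $A=A_\Gamma$.

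The *Deligne complex* $X$ of [CD] has as vertices the cosets $gA_S$, where $S$ is empty, a vertex of $\Gamma$, or an edge of $\Gamma$. The *type* of $gA_S$ is $|S|$. The simplices are the chains of cosets under inclusion. The group $A$ acts on $X$ preserving types. Since $A$ is the direct limit of these groups $A_S$, and the fundamental domain spanned by the vertices $A_S$ is a cone, $X$ is simply connected [BH, Chapter II.12].

Let $\Sigma\subset X$ be the graph spanned by the vertices of types 1 and 2. Points outside $\Sigma$ have trivial stabiliser. An edge of $\Sigma$ has the same stabiliser as its endpoint of type 1, namely a conjugate of some $\langle s\rangle$ with $s\in V$. The height is injective on such a subgroup, so:

> $(*)$ If $p,q\in A$ have equal height and agree at some point of $X$ that is not a vertex of type 2, then $p=q$.

Set
$$\theta=\pi-\frac{2\pi}{n+1}\ \ge\ \frac\pi2 .$$
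Make every triangle of $X$ a copy of one Euclidean triangle, with angles
$$\frac{\pi}{n+1},\qquad\frac\pi2,\qquad\frac\theta2$$
at its vertices of types $0,1,2$ respectively. Isolated vertices of $\Gamma$ give edges that lie in no triangle; give these length 1.

Call a vertex $gA_{\{a,b\}}$ of type 2 *singular* unless $n=3$ and $m_{ab}=2$. Vertices of types 0 and 1 are not singular.

**Lemma 2.** *The space $X$ is CAT(0). Two distinct edges of $\Sigma$ at a vertex of type 2 make an angle of at least $\theta$. No singular vertex lies in the interior of a flat strip.*

*Proof.* The link of a vertex of type 0 is a subdivided copy of $\Gamma$, in which each edge of $\Gamma$ has length $2\pi/(n+1)$. Its cycles have length at least $2\pi$, by the assumption on the girth.

The link of a vertex of type 1 is a complete bipartite graph with edges of length $\pi/2$. Its cycles also have length at least $2\pi$.

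The link of the vertex $D=A_{\{a,b\}}$ is a subdivision of the following bipartite graph $L$. The vertices of $L$ are the cosets $d\langle a\rangle$ and $d\langle b\rangle$ in $D$. Each $d\in D$ gives an edge of length $\theta$ from $d\langle a\rangle$ to $d\langle b\rangle$. There are no double edges, because $\langle a\rangle\cap\langle b\rangle=1$. So cycles in $L$ have length at least $4\theta\ge2\pi$, and $X$ is CAT(0).

The edges of $\Sigma$ at $D$ correspond to the vertices of $L$, which gives the second claim.

Finally, a vertex in the interior of a flat strip has a cycle of length exactly $2\pi$ in its link. In $L$, this forces $\theta=\pi/2$, that is $n=3$, and the cycle must have four edges. Such a cycle gives a relation $a^ib^ja^kb^l=1$ with non-zero exponents, so $m_{ab}=2$ by (B). ∎

Since $X$ is contractible, the standard bound on cohomological dimension [Bro, VIII.2] gives
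$$\operatorname{cd}A\le\max_\sigma\big(\dim\sigma+\operatorname{cd}\operatorname{Stab}(\sigma)\big)\le2,$$
where $\sigma$ ranges over the simplices. This recovers the known fact [CD] that **$A$ is torsion-free and contains no $\mathbb Z^3$**.

## 4. Centralisers and roots

Let $\Gamma_0$ be the graph on $V$ that has the edges of $\Gamma$ labelled 2 if $n=3$, and no edges if $n\ge4$. Thus the singular vertices of $X$ come exactly from the edges of $\Gamma$ outside $\Gamma_0$. Put $R=A_{\Gamma_0}$. This is a right-angled Artin group, and **$R$ is free if $n\ge4$**.

**Lemma 3.** *If $G\le A$ preserves a non-empty convex set $Y\subseteq X$ that contains no singular vertex, then $G$ embeds in $R$.*

*Proof.* Let $\rho\colon R\to A$ be the surjection that is the identity on $V$, and let $N$ be its kernel. Let $X_0$ be the Deligne complex of $R$, and let $X'\subseteq X$ be the subcomplex spanned by the non-singular vertices. Consider the $\rho$-equivariant simplicial surjection
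$$X_0\to X',\qquad gR_S\mapsto\rho(g)A_S .$$
Its fibres are the $N$-orbits. By (A), $\rho$ maps $R_S$ isomorphically onto $A_S$ whenever $S$ is empty, a vertex, or an edge of $\Gamma_0$. So $N$ acts freely on $X_0$, and the star of each vertex maps isomorphically onto the star of its image in $X'$. Hence the map is a regular covering with deck group $N$.

Each simplex of $X$ has at most one singular vertex. Projecting away from that vertex onto the opposite face defines an $A$-equivariant retraction
$$r\colon X\smallsetminus\{\text{singular vertices}\}\to X' .$$
Being convex, $Y$ is contractible and locally path-connected. So $r|_Y$ lifts to a map $f\colon Y\to X_0$.

Let $g\in G$ and $g'\in\rho^{-1}(g)$. The maps $y\mapsto f(gy)$ and $y\mapsto g'f(y)$ both lift $y\mapsto r(gy)$, so they differ by a unique element of $N$. Hence there is a unique $\hat g\in\rho^{-1}(g)$ with $f(gy)=\hat gf(y)$ for all $y\in Y$. By uniqueness, $g\mapsto\hat g$ is a homomorphism. It is injective because $\rho(\hat g)=g$. ∎

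**Lemma 4.** *If $z\in A$ is hyperbolic, then its centraliser $C(z)$ is abelian or embeds in $R$.*

*Proof.* The group $C(z)$ permutes the axes of $z$.

Suppose that there is only one axis. Then $C(z)$ acts on it by translations, since it commutes with a non-trivial translation. For $p,q\in C(z)$, the elements $pq$ and $qp$ agree on the axis and have equal height. So $pq=qp$ by $(*)$.

Suppose that there are at least two axes. Let $Y$ be the union of those axes that contain no singular vertex. This set is $C(z)$-invariant. Any two distinct axes bound a flat strip made of axes, and the interior of this strip lies in $Y$ by Lemma 2. Hence $Y$ is non-empty and convex, and Lemma 3 applies. ∎

**Lemma 5.** *If $p,q\in A$ are distinct and $p^k=q^k=z$ for some $k\ge1$, then $\operatorname{Fix}(z)$ is a single vertex of type 2.*

*Proof.* Roots are unique in torsion-free abelian groups and, by (C), in $R$. Since $p,q\in C(z)$, Lemma 4 shows that $z$ is elliptic. Also $z\ne1$, as $A$ is torsion-free. So $\operatorname{Fix}(z)$ is a non-empty connected subgraph of $\Sigma$.

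The element $p$ has a finite orbit, so it fixes a vertex, which lies in $\operatorname{Fix}(z)$. If $p$ fixes an endpoint of an edge $e\subseteq\operatorname{Fix}(z)$, then it fixes $e$. Indeed, an endpoint of type 1 has the same stabiliser as $e$. For an endpoint of type 2, translate $e$ to an edge joining $\langle a\rangle$ to $\langle a,b\rangle$ and apply Lemma 1(3).

By connectedness, $p$ fixes $\operatorname{Fix}(z)$ pointwise, and so does $q$. Since $h(p)=h(q)$ and $p\ne q$, statement $(*)$ shows that $\operatorname{Fix}(z)$ consists of vertices of type 2. Being connected, it is a single vertex. ∎

## 5. Proof of the theorem

A shortest cycle of $\Gamma$ is an induced subgraph, so its Artin group embeds in $A=A_\Gamma$ by (A).

Conversely, suppose that $H\le A$ is isomorphic to the Artin group of a labelled $n$-cycle. Assume for a contradiction that $\Gamma$ has girth greater than $n$, possibly infinite, so that Sections 3 and 4 apply.

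Let $x_i$, for $i\in\mathbb Z/n$, be the standard generators of $H$ in cyclic order. Put $H_i=\langle x_i,x_{i+1}\rangle$. By (A) applied to $H$, each $H_i$ is a dihedral Artin group, with label $m_i$ say, and
$$\bigcap_iH_i=1,\qquad\qquad\langle x_i\rangle\cap\langle x_j\rangle=1\quad(i\ne j).\tag{$**$}$$

**Step 1. Each $H_i$ fixes a vertex $v_i$ of type 2.**

Suppose first that $m_i\ge3$. Then $x_ix_{i+1}\ne x_{i+1}x_i$ by (B). By Lemma 1(1), these two elements have the same $m_i$-th power $z$, which is central in $H_i$. So $H_i$ preserves $\operatorname{Fix}(z)$, which is a single vertex of type 2 by Lemma 5.

Next we show that every $x_i$ is elliptic. By the previous paragraph, we may assume that $m_{i-1}=m_i=2$. Then $n\ge4$, since otherwise $H=\langle x_i\rangle\times H_{i+1}$ would contain $\mathbb Z^3$. Hence $R$ is free, and $x_{i-1}$ and $x_{i+1}$ do not commute, by (A). The centraliser $C(x_i)$ contains both of them and has non-trivial centre, so it is neither abelian nor free. By Lemma 4, $x_i$ is elliptic.

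Now suppose that $m_i=2$. The commuting elliptic elements $x_i$ and $x_{i+1}$ have a common fixed point. Its stabiliser contains $H_i\cong\mathbb Z^2$, so it is a vertex of type 2.

**Step 2. The vertices $v_i$ are not all equal.**

Otherwise $H$ lies in the stabiliser $D$ of one vertex, which is a dihedral Artin group. By Lemma 1(2), each $H_i$ contains $\mathbb Z^2$, and so one infinite cyclic subgroup of $D$ meets every $H_i$ non-trivially. Finitely many non-trivial subgroups of $\mathbb Z$ intersect non-trivially. Hence $\bigcap_iH_i\ne1$, contradicting $(**)$.

**Step 3. The angle sum.**

The element $x_i$ fixes $v_{i-1}$ and $v_i$, hence the geodesic $\sigma_i=[v_{i-1},v_i]$. So $\sigma_i$ is an edge path in $\Sigma$. For $i\ne j$, the paths $\sigma_i$ and $\sigma_j$ share no edge, by $(**)$ and because edges of $\Sigma$ have infinite cyclic stabilisers.

Discard those $\sigma_i$ that are points. By Step 2, a non-trivial closed path remains. Choose a shortest non-empty run of consecutive remaining sides that closes up. This is a geodesic polygon with distinct corners $w_1,\dots,w_k$, all of type 2, where $k\le n$. Its sides share no edges. Therefore $k\ge3$, by uniqueness of geodesics, and the angle at every corner is at least $\theta$, by Lemma 2.

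Consider the $k-2$ geodesic triangles $w_1w_jw_{j+1}$, for $2\le j\le k-1$. Each has angle sum at most $\pi$. By the triangle inequality for angles, the angle of the polygon at any corner is at most the sum of the angles of these triangles at that corner. Therefore
$$k\Big(\pi-\frac{2\pi}{n+1}\Big)=k\theta\le(k-2)\pi .$$
This says that $k\ge n+1$, contradicting $k\le n$. ∎
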